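\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\uU}{\underline U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\title[Sharp thresholds for totally real Mean Curvature Flow]{Sharp thresholds for Mean Curvature Flow of totally real submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mean curvature flow of a totally real submanifold of a K\"ahler-Einstein manifold converges to a minimal Lagrangian under an $L^2$ smallness condition which does not involve the total volume. For surfaces no smallness of the K\"ahler form is needed. This improves a theorem of Collins-Jacob-Lin \cite{CJL}. In dimension at least three, examples show that the exponents in our condition are optimal.
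\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

In this paper we prove a convergence theorem, with optimal exponents, for the mean curvature flow of an almost minimal totally real submanifold. Fix a K\"ahler manifold $(X,\bar g,J,\bar\omega)$ of complex dimension $n$, not necessarily complete, with
$$\overline{\rm Ric}=\lambda\bar g,$$
and an immersion $F:L\to X$ of a closed, connected $n$-manifold. We write $g$, $A$ and $\vec H$ for the induced metric, the second fundamental form and the mean curvature vector, and we set $\omega=F^*\bar\omega$.

\begin{defn}
The immersion is \emph{totally real} if no tangent space of $L$ contains a complex line, and \emph{Lagrangian} if $\omega=0$.
\end{defn}

Smoczyk \cite{Sm1} showed that Lagrangians stay Lagrangian under the flow, and Thomas-Yau \cite{TY} proposed using it to construct special Lagrangians. By work of Neves \cite{Neves} singularities are common, so convergence requires a hypothesis. H. Li \cite{Li} proved convergence for Lagrangians of bounded geometry and small mean curvature, under an exactness and a spectral assumption when $\lambda\geq0$. Collins-Jacob-Lin made this quantitative in \cite{CJL0}, and extended it to totally real submanifolds with small $\omega$ in \cite{CJL}. Their threshold is polynomial in the geometric data, of degree growing with $n$. When the geometry degenerates, as it does in gluing constructions, this degree decides whether the theorem applies.

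Our result is stated in terms of the following data.
\begin{itemize}
\item[(i)] {\bf Second fundamental form}: $\sup_L|A|^2\leq\Lambda$.
\item[(ii)] {\bf Ambient curvature}: The neighborhood $B_{\Lambda^{-1/2}R}(L)$ is relatively compact in $X$, and on it $|\overline\nabla^\ell\overline{Rm}|^2\leq\Lambda^{2+\ell}$ for $0\leq\ell\leq5$.
\item[(iii)] {\bf Local volume}: $v$ is the least volume of an intrinsic ball of radius $\Lambda^{-1/2}$ in $L$.
\item[(iv)] {\bf Spectral gap}: $\mu$ is the least eigenvalue of the Hodge Laplacian on $\Omega^1(L)$ if $\lambda\neq0$, and the least non-zero eigenvalue if $\lambda=0$. We assume $\mu>\lambda$, which is automatic for $\lambda\leq0$, and we set
$$a=\min\Big\{1,\frac{\mu-\lambda}{\Lambda}\Big\},\qquad b=\frac{\mu-\lambda}{\mu+|\lambda|},\qquad\sigma=ab.$$
\end{itemize}
The numbers $a,b,\sigma\in(0,1]$ are scale invariant, and $\sigma=a$ if $\lambda\leq0$. When $\lambda=0$ we always assume that $X$ is Calabi-Yau, meaning that it has a non-zero parallel $(n,0)$-form, and that $[\omega]=0\in H^2(L,\R)$.

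\begin{thm}\label{thm: main}
There is a constant $\epsilon>0$, depending only on $n$ and $R$, with the following property. Let $L\subset X$ be totally real with data {\rm(i)--(iv)}. Suppose that
\begin{equation}\label{eq: main}
\int_L|\vec H|^2\leq\epsilon\,\sigma^2\Lambda v,
\end{equation}
and that at least one of the following holds:
$${\rm(a)}\ \int_L|\omega|^2\leq\epsilon\,\sigma v,\qquad{\rm(b)}\ \sup_L|\omega|^2\leq\epsilon\,\sigma,\qquad{\rm(c)}\ n\leq2.$$
Then the mean curvature flow of $L$ is defined for all $t\geq0$, stays in $B_{\Lambda^{-1/2}R}(L)$, and converges smoothly, at an exponential rate, to a minimal Lagrangian immersion.
\end{thm}

The total volume $V=\Vol(L)$ appears only if one insists on pointwise hypotheses.

\begin{cor}\label{cor: sup}
The same conclusion holds if
$$\sup_L\Lambda^{-1}|\vec H|^2\leq\epsilon\,\sigma^2\,\frac vV\qquad\text{and}\qquad\sup_L|\omega|^2\leq\epsilon\,\sigma.$$
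\end{cor}

\begin{rk}\label{rk: main}
We comment on the hypotheses.
\begin{itemize}
\item One can take $\epsilon=c(n)\min\{1,R\}^{N(n)}$.
\item If $\lambda>0$, then $\mu>\lambda$ forces $b_1(L)=0$, and this cannot be avoided. By Proposition~\ref{prop: maslov}, a minimal Lagrangian with $b_1\neq0$ has arbitrarily small Lagrangian perturbations whose mean curvature form is not exact, and its cohomology class then grows like $e^{\lambda t}$ along the flow. For instance, the equator of the spindle $S^2/\Z_2$ has first non-zero eigenvalue $4\lambda$, yet nearby parallels flow away from it. The theorem of \cite{CJL} is stated with the first non-zero eigenvalue for every $\lambda$, and should be read with convention (iv).
\item For $\lambda=0$ it is not enough that $X$ be Ricci-flat, as circles around the tip of a thin flat cone show.
\end{itemize}
\end{rk}

To compare with \cite{CJL}, suppose as they do that $L$ is $\kappa$-noncollapsed at scale $r_0$, so that $v\geq\kappa\min\{r_0,\Lambda^{-1/2}\}^n$. For small $a$, \cite[Theorem 1.2, Remark 7.4]{CJL} requires $\sup_L(\Lambda^{-1}|\vec H|^2+|\omega|^2)$ to lie below, among other quantities, a constant times
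$$a^{2(n+2)^2}\Big(\frac{\kappa\Lambda^{-n/2}}{V}\Big)^{2(n+2)}.$$
Corollary~\ref{cor: sup} replaces these two exponents by $2$ and $1$ for the mean curvature, and by $1$ and $0$ for the K\"ahler form. The $L^2$ version \cite[Theorem 8.1]{CJL} also depends on $V$, and both versions need $\omega$ to be small when $n=2$. Related stability theorems are due to Kunikawa-Takahashi \cite{KT} in hyperk\"ahler manifolds, to Tsai-Wang \cite{TW} near strongly stable minimal submanifolds, and to Lee-Tsai \cite{LT} for Hamiltonian perturbations.

One might hope to drop the hypothesis on $\omega$ in every dimension, to lower the powers of $\sigma$, or to remove $v/V$ from Corollary~\ref{cor: sup}. Our second result rules out all three.

\begin{thm}\label{thm: sharp}
The following examples exist, all with $R=1$. Here $C=C(n)$.
\begin{enumerate}
\item Let $n\geq3$, $0<\mu\leq\frac12$ and $-\mu\leq\lambda<\mu$. There is a minimal, totally real, non-Lagrangian $L$ with these values of $\lambda$ and $\mu$, with $\Lambda=\Lambda(n)$, and with
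$$\sup_L|\omega|^2=\frac1v\int_L|\omega|^2\leq C\sigma.$$
\item Let $n\geq2$. There is a sequence of Lagrangians in complete Calabi-Yau manifolds, with $\sigma\to0$ and
$$\int_L|\vec H|^2\leq C\sigma^2\log(e/\sigma)\,\Lambda v,$$
whose flows do not converge smoothly to a minimal immersion.
\item Let $n\geq3$ and $0<\gamma<1$. There is a sequence of totally real tori, with $\lambda<0$, $\Lambda$ and $\sigma$ fixed, with $v/V\to0$ and
$$\sup_L\big(\Lambda^{-1}|\vec H|^2+|\omega|^2\big)\leq(v/V)^\gamma,$$
whose flows do not exist for all time inside $B_{\Lambda^{-1/2}}(L)$.
\end{enumerate}
\end{thm}

Thus conditions (a) and (b) are sharp up to the value of $\epsilon$, for each sign of $\lambda$, and (c) covers exactly the dimensions in which they can be omitted. The ambient manifolds in (1) and (3) are incomplete. This suffices to test Theorem~\ref{thm: main} and the theorem of \cite{CJL}, since both involve only a neighborhood of $L$. We do not know whether complete examples exist in those two cases.

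As in \cite{Li,CJL}, and following an idea of Phong-Sturm \cite{PS}, we turn a spectral gap into exponential decay of the $L^2$ norm of the mean curvature. The improvement has two sources. First, we derive an evolution equation in which every error term is either quadratic in small quantities or contains $d$ of the mean curvature form. This lets $\omega$ be as large as $\sqrt\sigma$. Second, we pass from $L^2$ bounds to pointwise bounds by linear parabolic estimates. The interpolation used in \cite{Li,CJL} loses a power at each step.

Section~\ref{sec: background} sets up the basic identities and Section~\ref{sec: L2} bounds $\omega$ by the mean curvature. Section~\ref{sec: MCF} derives the evolution equations, which give the decay estimate in Section~\ref{sec: decay}. Section~\ref{sec: further} treats the spectral gap and the Maslov class. Theorem~\ref{thm: main} is proved in Section~\ref{sec: convergence} and Theorem~\ref{thm: sharp} in Section~\ref{sec: examples}.

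\section{Background}\label{sec: background}

The first identities below are due to Smoczyk \cite{Sm1} and Lotay-Pacini \cite{LP}. We derive them on spacetime, where they also encode the evolution equations.

Until Section~\ref{sec: examples} we rescale so that $\Lambda=1$, and all immersions take values in the neighborhood in (ii). In particular $|\lambda|\leq C$. Unless we say otherwise, $c$ and $C$ are positive constants depending only on $n$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product on $L$, and for a form $\alpha$ we put
$$D(\alpha)^2=\|d\alpha\|^2+\|d^*\alpha\|^2=(\Box\alpha,\alpha).$$
If $|A|\leq3$, then $g$ has bounded curvature by the Gauss equation, and the Weitzenb\"ock formula gives
\begin{equation}\label{eq: weitz}
\|\nabla\alpha\|\leq C\big(D(\alpha)+\|\alpha\|\big).
\end{equation}

\subsection{Extrinsic curvature terms}
Let $F:L\times I\to X$ be a family of totally real immersions, indexed by $t\in I$. Split $F^*TX=T\oplus N$ into tangent and normal parts, each with its induced connection $\nabla$ over $L\times I$. We identify $T$ with $T^*$, and $\omega$ with the skew endomorphism $e\mapsto(Je)^\top$. Our normalization is $|\omega|^2=\sum_{i<j}\omega_{ij}^2$. For $Y$ tangent to $L\times I$, $e\in T$ and $\nu\in N$, define
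$$\cA(Y)e=(\overline\nabla_Ye)^\perp,\qquad\cJ\nu=(J\nu)^\top,\qquad\eta=\cJ\cJ^*={\rm Id}+\omega^2.$$
The last equality follows from $J^2=-{\rm Id}$, and the totally real condition says that $\eta>0$. Since $J$ is parallel,
\begin{equation}\label{eq: dJ}
|\nabla_Y\cJ|+|\nabla_Y\omega|\leq C|\cA(Y)|.
\end{equation}
The mean curvature $1$-form is $H=\cJ\vec H=\bar\omega(\vec H,\cdot)|_L$. If $|\omega|\leq\frac12$ and $|A|\leq3$, then
\begin{equation}\label{eq: equiv}
|H|\leq|\vec H|\leq2|H|,\qquad|\nabla\vec H|\leq C(|\nabla H|+|H|).
\end{equation}

\subsection{The Maslov 1-form}
Define three $1$-forms on $L\times I$ by
$$\hat\xi=\tr(\cJ\cA),\qquad\hat\xi_J=\tr(\eta^{-1}\cJ\cA),\qquad\hat Q=\hat\xi_J-\hat\xi.$$
Let $\xi$, $\xi_J$ and $Q$ be their restrictions to a time slice. In an orthonormal frame,
$$(\nabla_k\omega)(e_i,e_j)=\bar\omega(A_{ki},e_j)+\bar\omega(e_i,A_{kj}).$$
Tracing in $k$ and $i$ gives $d^*\omega=\xi-H$, and so
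\begin{equation}\label{eq: H}
H=\xi-d^*\omega=\xi_J-d^*\omega-Q.
\end{equation}

A local frame $e_1,\dots,e_n$ of $T$ is a complex frame of $F^*TX$. Let $\mathbf e$ be the unit section of $F^*K_X^{-1}$ obtained by normalizing $e_1\wedge\dots\wedge e_n$. It is well defined up to sign.

\begin{prop}\label{prop: maslov}
We have $\overline\nabla\mathbf e=-\ii\,\hat\xi_J\otimes\mathbf e$, and $d\hat\xi_J=\lambda F^*\bar\omega$ on $L\times I$. In particular $d\xi_J=\lambda\omega$, so $\omega$ is exact if $\lambda\neq0$.
\end{prop}
\begin{proof}
Write $\overline\nabla_Ye_i=p_i+Jq_i$ with $p_i,q_i\in T$. Taking normal parts gives $\cA(Y)e_i=-\cJ^*q_i$, so $q_i=-\eta^{-1}\cJ\cA(Y)e_i$. The complex trace of $e_i\mapsto\overline\nabla_Ye_i$ therefore has imaginary part $-\hat\xi_J(Y)$. This is the first formula. The second follows because $K_X^{-1}$ has curvature $-\ii\,\lambda\bar\omega$.
\end{proof}

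\begin{lem}\label{lem: Q}
If $|\omega|\leq\frac12$, then $|Q|\leq C|\omega|^2|A|$, and
\begin{align*}
|d\hat Q(Y,Z)|\leq{}&C|\omega|\big(|\nabla_Y\omega||\cA(Z)|+|\nabla_Z\omega||\cA(Y)|\big)\\
&+C|\omega|^2\big(|\cA(Y)||\cA(Z)|+|F_*Y||F_*Z|\big).
\end{align*}
\end{lem}
\begin{proof}
We have $\hat Q=\tr(P\cJ\cA)$, where $P=\eta^{-1}-{\rm Id}=-\eta^{-1}\omega^2$. Thus $|P|\leq C|\omega|^2$ and $|\nabla_YP|\leq C|\omega||\nabla_Y\omega|$. Now
$$d\hat Q=\tr(\nabla P\wedge\cJ\cA)+\tr(P\,\nabla\cJ\wedge\cA)+\tr(P\cJ\,d^\nabla\!\cA).$$
Apply \eqref{eq: dJ} to the second term. To the third apply the Codazzi equation $d^\nabla\!\cA(Y,Z)e=(\overline R(F_*Y,F_*Z)e)^\perp$.
\end{proof}

\section{$L^2$ control of $\omega$}\label{sec: L2}

The numbers $a,b,\sigma$ and $v$ always refer to the initial submanifold. We use them through the following property of a metric.

\begin{defn}
A metric on $L$ \emph{has the gap} if
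\begin{equation}\label{eq: gap}
D(\alpha)^2-\lambda\|\alpha\|^2\geq\tfrac16\big(b\,D(\alpha)^2+a\|\alpha\|^2\big)
\end{equation}
for all exact $2$-forms and all $1$-forms $\alpha$. When $\lambda=0$ we only consider $1$-forms orthogonal to the harmonic forms.
\end{defn}

The spectrum of $\Box$ on exact $2$-forms equals its spectrum on coexact $1$-forms. So for the initial metric all these forms satisfy $D(\alpha)^2\geq\mu\|\alpha\|^2$, and hence
\begin{equation}\label{eq: gap0}
D(\alpha)^2-\lambda\|\alpha\|^2\geq\max\Big\{\frac{\mu-\lambda}{\mu+|\lambda|}D(\alpha)^2,\ (\mu-\lambda)\|\alpha\|^2\Big\}.
\end{equation}
Thus the initial metric has the gap. Note also that $b\geq a/(a+2|\lambda|)\geq ca$, so that
\begin{equation}\label{eq: ab}
\sigma\leq Cb^2.
\end{equation}

The first case of the next proposition is a variant of \cite[Proposition 3.1]{CJL}. The second is a quantitative form of Wolfson's theorem \cite{Wolfson} that, for $\lambda<0$, closed minimal surfaces without complex points are Lagrangian.

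\begin{prop}\label{prop: L2}
There is $\delta=\delta(n)>0$ with the following property. Let $L$ be totally real, with $|A|\leq3$ and $\omega$ exact, and suppose that $g$ has the gap. If $\sup|\omega|\leq\delta\sqrt\sigma$, or if $n\leq2$, then
$$b\|d^*\omega\|+\sqrt\sigma\,\|\omega\|+\sqrt\sigma\,\|\nabla\omega\|\leq C\|\vec H\|.$$
\end{prop}
\begin{proof}
By \eqref{eq: weitz} and \eqref{eq: ab} it suffices to bound the first two terms. Proposition~\ref{prop: maslov} gives $(\xi_J,d^*\omega)=\lambda\|\omega\|^2$, so by \eqref{eq: H}
$$\|d^*\omega\|^2-\lambda\|\omega\|^2=-(H+Q,d^*\omega).$$
Put $M^2=b^2\|d^*\omega\|^2+\sigma\|\omega\|^2$. In the first case $\|Q\|\leq C\delta\sqrt\sigma\|\omega\|\leq C\delta M$. Multiplying the identity by $b$ and using \eqref{eq: gap} gives $\frac16M^2\leq M(\|H\|+C\delta M)$. This is the claim when $\delta$ is small.

For $n=1$ there is nothing to prove. For $n=2$ we have $\eta=\rho^2\,{\rm Id}$, where $\rho^2=1-|\omega|^2>0$. Hence $|H|=\rho|\vec H|$ and $\xi_J=\rho^{-2}(H+d^*\omega)$. Let $Y=\|\rho^{-1}d^*\omega\|\geq\|d^*\omega\|$. Pairing $\xi_J$ with $d^*\omega$ gives
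$$Y^2-\lambda\|\omega\|^2=-\int_L\rho^{-2}\langle H,d^*\omega\rangle\leq\|\vec H\|\,Y.$$
By \eqref{eq: gap} the left side is at least $\frac16(bY^2+a\|\omega\|^2)$. Multiplying by $b$, we conclude that $(b^2Y^2+\sigma\|\omega\|^2)^{1/2}\leq6\|\vec H\|$.
\end{proof}

\section{Mean Curvature Flow}\label{sec: MCF}

From now on $\partial_tF=\vec H$, and $L_t$ denotes the immersed submanifold at time $t$. We use the following standard formulas, for which see \cite{Sm2}:
\begin{gather}
|\partial_tg|\leq2|A||\vec H|,\qquad|\nabla_tA|\leq|\nabla^2\vec H|+C(1+|A|^2)|\vec H|,\label{eq: gA}\\
(\partial_t-\Delta)|A|^2\leq C(1+|A|^4),\label{eq: A2}\\
\nabla_t\vec H=\Delta\vec H+(A*A+\overline{Rm})*\vec H.\label{eq: vecH}
\end{gather}
Cartan's formula gives $\partial_t\omega=dH$, so $\omega$ remains exact. Likewise, if $\lambda=0$, then $\hat\xi_J$ is closed and the class $[\xi_J]$ is constant.

\begin{lem}\label{lem: evol}
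Suppose $|A|\leq3$ and $|\omega|\leq\frac12$. Then
\begin{equation}\label{eq: sub}
(\partial_t-\Delta)|\vec H|^2\leq C|\vec H|^2,\qquad(\partial_t-\Delta)|\omega|^2\leq C|\omega|^2.
\end{equation}
Moreover $\partial_t\xi=\lambda H-dd^*H+E$, where
\begin{equation}\label{eq: E}
|E|\leq C\Big(|\omega||dH|+|\omega||\nabla\omega||\nabla\vec H|+|\omega|^2\big(|\vec H|+|\nabla\vec H|\big)\Big).
\end{equation}
\end{lem}
\begin{proof}
The first inequality follows from \eqref{eq: vecH}. By \eqref{eq: H} and Proposition~\ref{prop: maslov},
$$\partial_t\omega=dH=-\Box\omega+\lambda\omega-dQ.$$
Here $|dQ|\leq C|\omega|$ by Lemma~\ref{lem: Q} and \eqref{eq: dJ}. The Weitzenb\"ock formula now gives the second inequality.

Next, $\cA(\partial_t)e=(\overline\nabla_e\vec H)^\perp$. In a frame which is normal at a point,
$$-d^*H=\sum_i\bar\omega(\overline\nabla_{e_i}\vec H,e_i)+\bar\omega(\vec H,\vec H)=\hat\xi(\partial_t)-\sum_{i,j}\langle\vec H,A_{ij}\rangle\,\omega_{ji}.$$
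The last sum vanishes by symmetry, so $\hat\xi=\xi-(d^*H)\,dt$. Contracting $d\hat\xi=\lambda F^*\bar\omega-d\hat Q$ with $\partial_t$, we find
$$\partial_t\xi+dd^*H=\lambda H-d\hat Q(\partial_t,\cdot).$$
Finally $|\nabla_t\omega|\leq|dH|+C|\omega||\vec H|$, so Lemma~\ref{lem: Q} gives \eqref{eq: E}.
\end{proof}

We also need a derivative estimate which is linear in $\vec H$.

\begin{prop}\label{prop: smooth}
If $|A|\leq3$ on $[t-\tau,t]$, where $\tau\leq1$, then
$$\sup_{L_t}|\nabla^2\vec H|\leq C\tau^{-1}\sup_{L\times[t-\tau/2,\,t]}|\vec H|.$$
\end{prop}
\begin{proof}
By rescaling we may assume $\tau=1$. The smoothing estimates \cite[Theorem 3.2]{CY}, \cite[Section 4]{CJL} bound $\nabla^mA$ at positive times in terms of $A$ and $m+1$ derivatives of $\overline{Rm}$. Thus $|\nabla^mA|\leq C$ on $[t-\frac12,t]$ for $m\leq3$. Differentiating the linear equation \eqref{eq: vecH} gives, for $k\leq2$,
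$$(\partial_t-\Delta)|\nabla^k\vec H|^2\leq-|\nabla^{k+1}\vec H|^2+C\sum_{j\leq k}|\nabla^j\vec H|^2.$$
Let $s$ be the time elapsed since $t-\frac12$. Then $u=4|\vec H|^2+2s|\nabla\vec H|^2+s^2|\nabla^2\vec H|^2$ satisfies $(\partial_t-\Delta)u\leq Cu$, and the maximum principle applies.
\end{proof}

\section{Exponential decay}\label{sec: decay}

The following proposition is the central estimate.

\begin{prop}\label{prop: decay}
There is $\delta=\delta(n)>0$ with the following property. Suppose that at some time $|A|\leq3$, $\omega$ is exact, $g$ has the gap, and
$$\sup|\vec H|\leq\delta\sigma,\qquad\sup|\omega|\leq\delta\sqrt\sigma.$$
If $\lambda=0$, suppose also that $\xi_J$ is exact. Then at that time
$$\frac d{dt}\|H\|^2\leq-\frac a4\|H\|^2.$$
\end{prop}
\begin{proof}
Write $D=D(H)$. For a time independent $1$-form $\alpha$, differentiate the identity $(d^*\omega,\alpha)=(\omega,d\alpha)$. Since $|\partial_tg|\leq C|\vec H|$, we get
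$$\big|(\partial_t(d^*\omega),\alpha)-(dH,d\alpha)\big|\leq C\int_L|\vec H|\big(|\omega||d\alpha|+|d^*\omega||\alpha|\big).$$
Take $\alpha$ to be $H$ at the given time. Since $H=\xi-d^*\omega$, Lemma~\ref{lem: evol} gives
$$\frac12\frac d{dt}\|H\|^2\leq-D^2+\lambda\|H\|^2+\int_L|E||H|+C\int_L|\vec H|\big(|\omega||dH|+|d^*\omega||H|+|H|^2\big).$$

We estimate the error terms. By \eqref{eq: weitz} and \eqref{eq: equiv} we have $\|\nabla\vec H\|\leq C(D+\|H\|)$. By Proposition~\ref{prop: L2} we have $\|d^*\omega\|\leq Cb^{-1}\|H\|$ and $\|\nabla\omega\|\leq C\sigma^{-1/2}\|H\|$. Therefore
\begin{align*}
\int_L|\omega||dH||\vec H|&\leq C\delta\sqrt\sigma\,\|H\|D,\\
\int_L|\omega||\nabla\omega||\nabla\vec H||H|&\leq\delta^2\sigma^{3/2}\|\nabla\omega\|\|\nabla\vec H\|\leq C\delta\sigma\|H\|(D+\|H\|),\\
\int_L|\omega|^2\big(|\vec H|+|\nabla\vec H|\big)|H|&\leq C\delta\sigma\|H\|(D+\|H\|),\\
\int_L|\vec H||H|\big(|d^*\omega|+|H|\big)&\leq C\delta\sigma b^{-1}\|H\|^2=C\delta a\|H\|^2.
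\end{align*}
Now $\sigma\leq\min\{a,\sqrt\sigma\}$ and $\sqrt\sigma\|H\|D\leq bD^2+a\|H\|^2$, so
$$\frac12\frac d{dt}\|H\|^2\leq-D^2+\lambda\|H\|^2+C\delta\big(bD^2+a\|H\|^2\big).$$

If $\lambda\neq0$, we apply \eqref{eq: gap} to $H$ and we are done. If $\lambda=0$, let $H_0$ be the harmonic part of $H$. Since $\xi_J$ is exact, \eqref{eq: H} shows that $H_0$ is the harmonic part of $-Q$. Thus
$$\|H_0\|\leq\|Q\|\leq C\delta\sqrt\sigma\|\omega\|\leq C\delta\|H\|.$$
Applying \eqref{eq: gap} to $H-H_0$ gives $D^2\geq\frac17(bD^2+a\|H\|^2)$ for small $\delta$, which again suffices.
\end{proof}

\section{Control of further geometric quantities}\label{sec: further}

We call a metric on $L$ \emph{$K$-bounded} if $|Rm|\leq K$ and all unit balls have volume at least $v/K$. Let $g_0$ be the initial metric. By the Gauss equation and the Bishop-Gromov inequality, an induced metric with $|A|\leq3$ and $\frac14g_0\leq g\leq4g_0$ is $K$-bounded for some $K=K(n)$.

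\begin{lem}\label{lem: mv}
Let $m=\max\{n,3\}$. The following hold with $C=C(n,K)$.
\begin{enumerate}
\item Let $g_s$, $s\in[t-\tau,t]$, be $K$-bounded metrics with $|\partial_sg|\leq K$, where $\tau\leq1$. If $u\geq0$ and $(\partial_s-\Delta)u\leq Ku$, then
$$\sup_Lu(t)\leq C\tau^{-m/2}\,v^{-1}\sup_s\int_Lu(s).$$
\item If $g$ is $K$-bounded and $S$ is a tensor with $|\nabla S|\leq K$ and $\|S\|^2\leq\theta v$, where $0<\theta\leq1$, then $\sup|S|\leq C\theta^{1/(n+2)}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Saloff-Coste \cite[Theorem 3.1]{SC}, a lower Ricci bound implies that
$$\|u\|^2_{L^{2m/(m-2)}}\leq C\Vol(B)^{-2/m}\|u\|^2_{W^{1,2}}$$
for $u$ supported in a unit ball $B$. Cover $L$ by unit balls with bounded overlap and use a partition of unity. We obtain a Sobolev inequality on all of $L$, with uniform constant, for the measure $v^{-1}{\rm vol}_g$. Moser iteration with respect to this measure gives (1). The time derivative of the volume form only changes $K$.

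Part (2) is as in \cite[Lemma 3.5]{Li}. For $r\leq1$, balls of radius $r$ have volume at least $cvr^n$, so $\sup|S|\leq Kr+C(\theta r^{-n})^{1/2}$. Take $r=\theta^{1/(n+2)}$.
\end{proof}

Under \eqref{eq: main} the mean curvature need not be pointwise small enough, at early times, to preserve a narrow gap. We therefore compare eigenvalues using the $L^2$ distance between metrics.

\begin{lem}\label{lem: gap}
There is $\delta=\delta(n,K)>0$ such that every $K$-bounded metric $g$ with $\frac14g_0\leq g\leq4g_0$ and $\|g-g_0\|\leq\delta b\sqrt v$ has the gap.
\end{lem}
\begin{proof}
Let $\mu'$ be the eigenvalue in (iv) for $g$. We claim that
\begin{equation}\label{eq: mu}
\mu'\geq\min\{2|\lambda|+1,\ (1-b/4)\mu\}.
\end{equation}
We may assume that $\mu>0$ and $\mu'\leq2|\lambda|+1$. Then $\mu$ and $\mu'$ are both least non-zero eigenvalues. By the Hodge decomposition there is a form $\alpha\neq0$ of degree $0$ or $1$ which is $g$-orthogonal to all closed forms and satisfies $\Box_g\alpha=\mu'\alpha$.

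Both $\beta=\alpha$ and $\beta=d\alpha$ are eigenforms, so $-\Delta|\beta|^2\leq C|\beta|^2$. Lemma~\ref{lem: mv}(1) gives $\sup|\beta|\leq Cv^{-1/2}\|\beta\|_g$, and hence
\begin{equation}\label{eq: beta}
\int_L|g-g_0||\beta|^2\leq\|g-g_0\|\,\|\beta\|\sup|\beta|\leq C\delta b\|\beta\|_g^2.
\end{equation}
In particular $\|d\alpha\|^2_{g_0}\leq(1+C\delta b)\mu'\|\alpha\|_g^2$.

Let $\alpha_c$ be the $g_0$-orthogonal projection of $\alpha$ onto the closed forms. Write $(\cdot,\cdot)_g=(\cdot,\Theta\,\cdot)_{g_0}$, where $\Theta$ is a bundle map with $|\Theta-{\rm Id}|\leq C|g-g_0|$. By \eqref{eq: beta},
$$\|\alpha\|_g^2=(\alpha-\alpha_c,\Theta\alpha)_{g_0}\leq(1+C\delta b)\|\alpha-\alpha_c\|_{g_0}\|\alpha\|_g.$$
Also $\mu\|\alpha-\alpha_c\|^2_{g_0}\leq\|d\alpha\|^2_{g_0}$. Together these give $\mu\leq(1+C\delta b)\mu'$, which proves \eqref{eq: mu} for small $\delta$.

Since $b\mu\leq\mu-\lambda$, inequality \eqref{eq: mu} implies
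$$\mu'-\lambda\geq\frac{3a}4,\qquad\frac{\mu'-\lambda}{\mu'+|\lambda|}\geq\frac b3.$$
Now \eqref{eq: gap} follows from \eqref{eq: gap0}, applied to $g$ and $\mu'$.
\end{proof}

In the Calabi-Yau case the Maslov class vanishes automatically.

\begin{lem}\label{lem: maslov}
There is $\delta=\delta(n,K)>0$ with the following property. Let $\lambda=0$, and suppose that $|A|\leq3$, $\omega$ is exact, and $g$ is $K$-bounded and has the gap. If $\sup|\omega|\leq\delta\sqrt\sigma$ and $\|\vec H\|\leq\delta\sigma\sqrt v$, then $\xi_J$ is exact.
\end{lem}
\begin{proof}
Let $\Omega$ be a parallel $(n,0)$-form of unit length, and consider the map $u=\Omega(\mathbf e)^2:L\to S^1$. By Proposition~\ref{prop: maslov}, $du=-2\ii\,u\,\xi_J$, so $|du|\leq C$. Here $b=1$, so \eqref{eq: H} and Proposition~\ref{prop: L2} give $\|\xi_J\|\leq C\|\vec H\|$.

Applying \eqref{eq: gap} to differentials of eigenfunctions shows that the first non-zero eigenvalue on functions is at least $\sigma/6$. If $u_0$ is the mean of $u$, it follows that $\|u-u_0\|^2\leq C\delta^2v$. By Lemma~\ref{lem: mv}(2), $|u-u_0|<\frac12$ everywhere when $\delta$ is small. So $u$ takes values in an arc, and it has a global logarithm.
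\end{proof}

\section{Convergence}\label{sec: convergence}

We now prove Theorem~\ref{thm: main}. We may assume $R\leq1$. Fix $\delta=\delta(n)\leq\frac12$ for which Propositions~\ref{prop: L2} and~\ref{prop: decay} and Lemmas~\ref{lem: gap} and~\ref{lem: maslov} all hold. In this section $C$ may also depend on $R$. It is always at most a dimensional constant times a power of $R^{-1}$, which accounts for the form of $\epsilon$ in Remark~\ref{rk: main}.

\begin{defn}
The flow is \emph{controlled} at time $t$ if
\begin{enumerate}
\item $L_t\subset B_{R/2}(L)$, $|A|\leq3$ and $\frac14g_0\leq g_t\leq4g_0$;
\item $\|g_t-g_0\|\leq\delta b\sqrt v$;
\item $\sup|\vec H|\leq\delta\sigma$ and $\sup|\omega|\leq\delta\sqrt\sigma$.
\end{enumerate}
\end{defn}

By \eqref{eq: gA}, \eqref{eq: A2} and the maximum principle, there is a time $\tau=c(n)R\leq\frac12$ such that the flow exists on $[0,2\tau]$, and there
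\begin{equation}\label{eq: short}
L_t\subset B_{R/4}(L),\qquad|A|\leq2,\qquad\tfrac12g_0\leq g_t\leq2g_0.
\end{equation}

\begin{lem}\label{lem: short}
If $\epsilon$ is small, then on $[0,2\tau]$ we have $|\omega|\leq\frac12$ and
\begin{equation}\label{eq: init}
\|\vec H\|+\sqrt\sigma\|\omega\|\leq C\sqrt{\epsilon v}\,\sigma.
\end{equation}
Moreover, the flow is controlled on $[\tau,2\tau]$.
\end{lem}
\begin{proof}
At $t=0$, inequality \eqref{eq: init} holds by assumption in case (a), and by Proposition~\ref{prop: L2} in cases (b) and (c). Since $|\nabla\omega|\leq C$, Lemma~\ref{lem: mv}(2) then gives $\sup|\omega|\leq C\epsilon^{1/(n+2)}$ at $t=0$. By \eqref{eq: sub} and the maximum principle, the bound $|\omega|\leq\frac12$ persists on $[0,2\tau]$. Integrating \eqref{eq: sub} over $L$ proves \eqref{eq: init} on this interval.

Condition (1) follows from \eqref{eq: short}. Condition (2) follows from \eqref{eq: gA} and \eqref{eq: init}, since $\sigma\leq b$. For $t\geq\tau$, condition (3) follows from \eqref{eq: sub}, \eqref{eq: init} and Lemma~\ref{lem: mv}(1).
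\end{proof}

Theorem~\ref{thm: main} is contained in the following proposition.

\begin{prop}
If $\epsilon$ is small, then the flow exists and is controlled for all $t\geq\tau$. It converges smoothly and exponentially to a minimal Lagrangian immersion.
\end{prop}
\begin{proof}
Let $T\geq2\tau$ be maximal such that the flow exists on $[0,T)$ and is controlled on $[\tau,T)$. By Lemma~\ref{lem: gap}, $g_t$ has the gap on $[\tau,T)$. If $\lambda=0$, then by \eqref{eq: init} and Lemma~\ref{lem: maslov} the form $\xi_J$ is exact at time $\tau$, and hence at later times. So Propositions~\ref{prop: decay} and~\ref{prop: L2} apply on $[\tau,T)$. Together with \eqref{eq: init} they give
\begin{equation}\label{eq: L2decay}
\|\vec H\|+\sqrt\sigma\|\omega\|\leq C\sqrt{\epsilon v}\,\sigma\,e^{-at/8}\qquad\text{on }[0,T).
\end{equation}
Apply Lemma~\ref{lem: mv}(1) to \eqref{eq: sub} on intervals of length $\tau/2$, and then apply Proposition~\ref{prop: smooth}. We obtain
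\begin{equation}\label{eq: supdecay}
\sup_{L_t}\big(|\vec H|+|\nabla^2\vec H|+\sqrt\sigma|\omega|\big)\leq C\sqrt\epsilon\,\sigma\,e^{-at/8}\qquad\text{on }[\tau,T).
\end{equation}
Since $\sigma/a=b$, integration in time gives
$$\int_0^T\|\vec H\|\,dt\leq C\sqrt{\epsilon v}\,b,\qquad\int_\tau^T\sup_{L_t}\big(|\vec H|+|\nabla^2\vec H|\big)\,dt\leq C\sqrt\epsilon.$$

By \eqref{eq: gA}, the first bound gives $\|g_t-g_0\|\leq C\sqrt{\epsilon v}\,b$. The second shows that after time $\tau$ the position, the metric and $|A|$ change by at most $C\sqrt\epsilon$. In view of \eqref{eq: short} and \eqref{eq: supdecay}, for small $\epsilon$ conditions (1)--(3) hold on $[\tau,T)$ with a uniform margin. Suppose $T$ were finite. The flow has bounded curvature and lies in a compact set, so it would extend past $T$ and remain controlled. This contradicts maximality, so $T=\infty$.

All derivatives of $\overline{Rm}$ are bounded on the compact closure of $B_R(L)$, so all derivatives of $A$ are bounded for $t\geq\tau$. Interpolating with \eqref{eq: supdecay}, all derivatives of $\vec H$ decay exponentially. Since the metrics $g_t$ are uniformly equivalent, $F_t$ converges smoothly and exponentially to an immersion. By \eqref{eq: supdecay} the limit has $\vec H=0$ and $\omega=0$.
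\end{proof}

\section{Optimality of the thresholds}\label{sec: examples}

We prove the three parts of Theorem~\ref{thm: sharp} in turn. In the first and third we construct the ambient metric by the Cauchy-Kovalevskaya theorem, in the spirit of Bryant \cite{Bryant}. Recall that the radius of existence, and the bounds on the solution, depend only on bounds for the holomorphic extensions of the equation and the data. Recall also that a K\"ahler form
$$\bar\omega=2\ii\,\partial\bar\partial\phi=\tfrac{\ii}2h_{jk}\,dz_j\wedge d\bar z_k$$
has Einstein constant $\lambda$ if $\det h=|f|^2e^{-2\lambda\phi}$ with $f$ holomorphic and non-vanishing.

\subsection{Minimal totally real nilmanifolds}
Fix $0<\mu\leq\frac12$, $|\lambda|\leq\mu$ and $0<s\leq1$ with $\mu-\lambda\leq2s\mu$. Set
$$\theta^2=\frac{\mu}{1-\mu s^2}\leq1,\qquad k=\frac2s\Big(\frac\lambda{\theta^2}-1\Big)=\frac{2(\lambda-\mu)}{s\mu}-2\lambda s.$$
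Then $|k|\leq5$.

Let $G$ be the group of maps of $\C^n$ given, for $t\in\R^n$, by
$$z_j\mapsto z_j+t_j\quad(j\neq3),\qquad z_3\mapsto z_3+t_3+\theta t_1z_2.$$
It is the product of the Heisenberg group with $\R^{n-3}$. Write $x_j={\rm Re}\,z_j$. The orbits of $G$ are the level sets of the functions
$$y_j={\rm Im}\,z_j\quad(j\neq3),\qquad y_3={\rm Im}\,z_3-\theta x_1y_2.$$
The forms $\vartheta_j=2\ii\,\partial y_j$ are $G$-invariant. Explicitly, $\vartheta_j=dz_j$ for $j\neq3$, and $\vartheta_3=dz_3-\theta x_1dz_2-\ii\,\theta y_2dz_1$. On each orbit they restrict to a real coframe $e^j$, so the orbits are totally real. We have $de^3=-\theta e^1\wedge e^2$, and the other $e^j$ are closed.

For a function $\phi=\phi(y)$ we compute
$$2\ii\,\partial\bar\partial\phi=\tfrac{\ii}2\,\phi_{jl}\,\vartheta_j\wedge\bar\vartheta_l+\tfrac12\theta\phi_3\,(\vartheta_1\wedge\bar\vartheta_2-\vartheta_2\wedge\bar\vartheta_1).$$
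So on an orbit $g=\phi_{jl}e^je^l$ and $\omega=\theta\phi_3\,e^1\wedge e^2$. Since $\bigwedge_j\vartheta_j=\bigwedge_jdz_j$, the equation $\det h=e^{-2\lambda\phi}$ reads
\begin{equation}\label{eq: MA}
\det D^2\phi=e^{-2\lambda\phi}+\theta^2\phi_3^2\,\det(\phi_{jl})_{j,l\geq3}.
\end{equation}
Solve \eqref{eq: MA} with Cauchy data
$$\phi=sy_3+\frac12\sum_{j\geq2}y_j^2+\frac k6y_3^3,\qquad\phi_1=0\qquad\text{on }\{y_1=0\}.$$
The coefficient of $\phi_{11}$ is $1$ at the origin, and $\theta,s,k,\lambda$ are bounded. So there is a solution with uniform bounds on a ball $\{|y|<r_0(n)\}$. By uniqueness it is even in each $y_j$ with $j\neq3$. At the origin
$$D^2\phi={\rm diag}(1+\theta^2s^2,1,\dots,1),$$
and $h$ is positive definite. After shrinking $r_0(n)$ we have a K\"ahler-Einstein metric with uniformly bounded geometry.

For small $r$, let $\Gamma\subset G$ be the lattice defined by $t_j\in2r\Z$ for $j\neq3$ and $t_3\in\theta r^2\Z$. Put
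$$X=\Gamma\backslash\{|y|<r_0\},\qquad L=\Gamma\backslash\{y=0\}.$$
Then (i) and (ii) hold with $R=1$ and $\Lambda=\Lambda(n)\geq1$. The form $\bar\omega$ is exact, and $X$ is Calabi-Yau if $\lambda=0$. The diameter of $L$ is at most $Cr$, so $v=V$ for small $r$.

\emph{The orbit $L$ is minimal.} The squared volume of the orbit at $y$ is a constant multiple of \eqref{eq: MA}. At the origin its derivative in $y_j$ vanishes by symmetry for $j\neq3$. Its derivative in $y_3$ is
$$-2\lambda s+\theta^2(2s+ks^2)=0.$$
Hence $\int_L\langle\vec H,\nu\rangle=0$ for every invariant normal field $\nu$. Taking $\nu=\vec H$ gives $\vec H=0$.

\emph{The spectrum.} On $L$ we have $|de^3|^2=\theta^2/(1+\theta^2s^2)=\mu$, and so $|\omega|^2=\mu s^2$. The operator $\Box$ preserves the span of the $e^j$, all of which are coclosed. Thus $\Box e^3=\mu e^3$, and the other $e^j$ are harmonic. A $1$-form orthogonal to this span has coefficients of mean zero. By Li-Yau \cite{LY}, the first non-zero eigenvalue on functions is at least $cr^{-2}$, since the curvature is bounded and the diameter is at most $Cr$. With \eqref{eq: weitz}, this shows that the remaining eigenvalues of $\Box$ exceed $1$ for small $r$. So if $\lambda=0$, the eigenvalue in (iv) is $\mu$.

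If $\lambda\neq0$, we also divide by the isometry
$$\iota:\quad z_j\mapsto-z_j\quad(j\neq3),\qquad z_3\mapsto z_3+\tfrac12\theta r^2.$$
It normalizes $\Gamma$, and $\iota^2\in\Gamma$. It acts freely on $X$, because a fixed point would require $\frac12\theta r^2+t_3=\frac12\theta t_1t_2$ for some $t\in\Gamma$, which is impossible. Of the forms $e^j$ only $e^3$ descends, so the eigenvalue in (iv) is again $\mu$.

For $\lambda<\mu$ we may take $s=b$. Then $|\omega|^2=\mu b^2\leq(\mu-\lambda)b=\Lambda\sigma$, which proves part (1). \qed

\begin{rk}
If $\lambda=\mu$, then $s$ can be arbitrarily small. So no theorem of this type holds at the endpoint $\mu=\lambda>0$ when $n\geq3$.
\end{rk}

\subsection{Lagrangian spheres with a neck}
It suffices to treat $n=2$. For larger $n$ we take the product with $\R^{n-2}/\Z^{n-2}\subset\C^{n-2}/\Z^{n-2}$, which does not change $\mu$ when $\mu$ is small.

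Let $S$ be large, and set $p_1=(-S,0,0)$, $p_2=(S,0,0)$ and $p_3=(0,1,0)$. Let $\pi:X\to\R^3$ be the complete Gibbons-Hawking space with potential
$$\Phi=\sum_{j=1}^3\frac1{2|x-p_j|}.$$
We use the following facts from Lotay-Oliveira \cite{LO}. For a suitable K\"ahler form, the circle invariant Lagrangians are the preimages of curves in the planes $\{x_3={\rm const}\}$. If the curve has Euclidean arclength $s$ and curvature $\kappa$, then its preimage has
$$g=\Phi\,ds^2+\Phi^{-1}d\psi^2,\qquad|\vec H|=\Phi^{-1/2}|\kappa|.$$

Fix an even cutoff $\chi\geq0$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Define $y$ on $[-S,S]$ by
$$-y''(x)=k\,\chi(x/S)(1+x^2)^{-1/2},\qquad y(\pm S)=0,$$
with $k$ chosen so that $y(0)=3$. Then $k$ is comparable to $(S\log S)^{-1}$, and $|y'|\leq C/S$. The graph of $y$ in $\{x_3=0\}$ joins $p_1$ to $p_2$, passes above $p_3$, and is straight near its ends. Its preimage $L$ is a smooth Lagrangian sphere.

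The geometry is bounded independently of $S$. Indeed, at distance $r\geq\frac12$ from the nearest $p_j$, the function $\Phi$ is comparable to $r^{-1}$, and we have $|D^m\Phi|\leq C_mr^{-1-m}$ and $|y^{(m)}|\leq C_mr^{1-m}$ for $m\geq1$. So $X$ and $L$ have uniformly bounded, non-collapsed geometry there with respect to $r^{-1}\bar g$. Near $p_j$ the function $\Phi-\frac1{2|x-p_j|}$ is uniformly smooth, and the curve is either absent or a ray. Thus we can take $\Lambda\leq C$ and $R=1$, and $v\geq c$. Moreover
$$\int_L|\vec H|^2\leq Ck^2\int_{-S}^S\frac{dx}{\sqrt{1+x^2}}\leq\frac C{S^2\log S}.$$

Since $L$ is a sphere, $\mu$ is the first non-zero eigenvalue on functions. Testing with $x_1$ gives $\mu\leq C/S$. For functions with mean zero on every orbit, the Rayleigh quotient is at least $\min_L\Phi\geq c/S$. For an invariant function $u$, with $s_0$ the midpoint of the curve, the Cauchy-Schwarz inequality gives
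$$\int|u(s)-u(s_0)|^2ds\leq\int\Big|\int_{s_0}^s\Phi\Big|\,ds\cdot\int\Phi^{-1}u_s^2\,ds\leq CS\log S\int\Phi^{-1}u_s^2\,ds.$$
So $\sigma\to0$ and $\sigma\geq c/(S\log S)$. This gives the inequality in part (2).

Suppose the flow converged smoothly to a minimal immersion. Every $F_t$, and also the limit, is an equivariant Lagrangian immersion of $S^2$. Such an immersion sends only the two poles to fixed points of the circle action. We thus obtain a homotopy of planar curves from $p_1$ to $p_2$ which avoids $p_3$. It ends at a curve with $\kappa=0$, that is, at the straight segment. This segment passes below $p_3$, while the initial curve passes above it, so no such homotopy exists. This proves part (2). \qed

\begin{rk}
When $\lambda<0$ the logarithm is not needed. Consider the hyperbolic cylinder $dr^2+c^2\cosh^2(\sqrt{|\lambda|}\,r)\,d\psi^2$, with $c$ and $|\lambda|$ small. The circle $\{r=3\}$ has curvature at most $3|\lambda|$ and flows to $\{r=0\}$, leaving its unit neighborhood. Products of such circles show that \eqref{eq: main} is sharp up to a constant in every dimension.
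\end{rk}

\subsection{Amplification along a cusp}
It suffices to treat $n=3$, since we may multiply by closed geodesics in hyperbolic cylinders. The idea is that a small perturbation of the thick part of $L$ diffuses into the thin part, where its pointwise norm becomes exponentially larger.

Let $\lambda=-\kappa^2$, with $0<\kappa\leq1$ to be chosen, and let $\ell$ be large. Use coordinates $\zeta=x+\ii\,p$ and $z_j=y_j+\ii\,q_j$ for $j=1,2$, where $x\in\R/2\pi\ell\Z$ and $y_j\in\R/\Z$. Put
$$f(\zeta)=\exp\big(\ell\cos(\zeta/\ell)-\ell\big).$$
We solve $\det h=|f(\zeta)|^4e^{-2\lambda\phi}$ for a function $\phi(x,p,q_1,q_2)$, with Cauchy data
$$\phi=\tfrac12f(x)^2(q_1^2+q_2^2),\qquad\phi_p=0\qquad\text{on }\{p=0\}.$$
Near a point $x_0$, rescaling $z_j$ by $f(x_0)$ gives the same problem with $f$ replaced by $f/f(x_0)$. The logarithm of this function is bounded on the complex disc $|\zeta-x_0|\leq1$, independently of $\ell$ and $x_0$. The local solutions agree by uniqueness. They define a K\"ahler-Einstein metric, with curvature bounds independent of $\ell$, on
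$$X=\{|p|+f(x)|q|<r_0\},$$
where $r_0$ is an absolute constant.

By uniqueness again, complex conjugation and the two involutions
\begin{equation}\label{eq: inv}
(\zeta,z_1,z_2)\mapsto(\zeta,z_1,-z_2),\qquad(\zeta,z_1,z_2)\mapsto(\bar\zeta,-\bar z_1,\bar z_2)
\end{equation}
are isometries. In particular $L^0=\{p=q=0\}$ is a totally geodesic Lagrangian. Its metric is $dx^2+f^2(dy_1^2+dy_2^2)$.

\emph{Reduction to curves.} Let $\Sigma=\{p=y_1=z_2=0\}$, a component of the common fixed set of \eqref{eq: inv}. We use $x$ and $U=f(x)q_1$ as coordinates on $\Sigma$. Consider the torus swept out from a closed curve in $\Sigma$ by the translations in $y$. By uniqueness for the flow, it evolves through tori swept out by closed immersed curves $\Gamma_t\subset\Sigma$. Where $\Gamma_t$ is a graph, the flow is a quasilinear parabolic equation
$$\partial_tU=\cN(x,U,U',U''),\qquad\cN(x,0,0,0)=0.$$
For small arguments, the derivatives of $\cN$ are bounded independently of $\ell$.

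By Oh's formula \cite{Oh}, the Jacobi operator of a minimal Lagrangian, acting on the $1$-form $\cJ\nu$, is $\Box-\lambda$. The normal field $\nu=Uf^{-1}\partial_{q_1}$ corresponds to $-w\,dy_1$, where $w=fU$. On $L^0$ we have $\Box(w\,dy_1)=-w''dy_1$. Therefore, if $Z=|U|+|U'|+|U''|$ is small,
\begin{equation}\label{eq: N}
\cN=f^{-1}(w''+\lambda w)+O(Z^2).
\end{equation}

\emph{A subsolution.} Let $\beta(s)=\exp(-1/(1-s^2))$ for $|s|<1$, extended by zero. Near the ends of the support, $\beta''$ is positive and much larger than $|\beta'|$. So there is an absolute constant $M$ with
$$\beta''+\beta'+M\beta\geq\tfrac12(\beta+|\beta'|+|\beta''|).$$
Fix $\kappa$ so that $(M+1)\pi\kappa<2(1-\gamma)$, and set
$$\rho=e^{-2\ell+(M+1)\pi\kappa\ell},\qquad\underline w=\rho\,e^{-(M+1)\kappa^2t}\beta(\kappa x-\kappa^2t),\qquad\uU=\underline w/f.$$
A direct computation gives
$$\underline w''+\lambda\underline w-\partial_t\underline w\geq\tfrac12\kappa^2\big(|\underline w|+|\underline w'|+|\underline w''|\big).$$
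Let $Z$ now refer to $\uU$. Since $|f'|\leq f$ and $|f''|\leq2f$, equation \eqref{eq: N} yields
$$\cN(x,\uU,\uU',\uU'')-\partial_t\uU\geq c\kappa^2Z-CZ^2.$$
On the support of $\underline w$, the function $f$ varies by a factor of at most $e^{2/\kappa}$, so $\sup Z\leq C(\kappa)\sup\uU$. Hence there is a small $\epsilon_1=\epsilon_1(\kappa)<e^{-1}$ such that $\uU$ is a subsolution as long as $\sup\uU\leq\epsilon_1$.

At $t=0$ we have $Z\leq C(\kappa)\rho$, which tends to $0$ as $\ell\to\infty$. On the other hand $f(\pi\ell)=e^{-2\ell}$, so $\uU(\pi\ell,\pi\ell/\kappa)=e^{-1}$. There is therefore a first time $t_1$ at which $\sup\uU=\epsilon_1$.

\emph{The example.} Let $L$ be the torus swept out by the graph of $\uU(\cdot,0)$. Choose $\Lambda=\Lambda(\kappa)$ so that, for large $\ell$, conditions (i) and (ii) hold with $R=1$, and $|U|<\epsilon_1/2$ on $\Sigma\cap B_{\Lambda^{-1/2}}(L)$. Since $b_1(L)\neq0$, we have $\sigma=\kappa^2/\Lambda$.

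With constants now depending on $\kappa$, we have $c\leq V\leq C\ell$ and $ce^{-4\ell}\leq v\leq Ce^{-4\ell}$. So $v/V\to0$, and by the choice of $\kappa$, for large $\ell$,
$$\sup_L\big(\Lambda^{-1}|\vec H|^2+|\omega|^2\big)\leq C\rho^2\leq(v/V)^\gamma.$$

Suppose the flow existed inside $B_{\Lambda^{-1/2}}(L)$ up to time $t_1$. Let $m(t)=\min_{\Gamma_t}(U-\uU)$, so that $m(0)=0$. At a point where the minimum is attained, $\Gamma_t$ is locally a graph, with $U'=\uU'$ and $U''\geq\uU''$. Hence, for almost every $t\leq t_1$ with $m(t)$ negative and small,
$$m'\geq\cN(x,\uU+m,\uU',\uU'')-\partial_t\uU\geq-C|m|.$$
It follows that $m\geq0$ on $[0,t_1]$. The curve $\Gamma_{t_1}$ winds once around the $x$-circle, so it contains a point with $U\geq\sup\uU=\epsilon_1$. This contradicts the choice of $\Lambda$, and proves part (3). \qed

\end{document}
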